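\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lb}{\Lambda_b}
\newcommand{\sw}{\sin^2\theta_W}

\begin{document}

\title{\Large\textbf{Determination of the compactification scale from the $\Lambda_b\rightarrow\Lambda\ell^+\ell^-$ transition in universal extra dimension without long-distance input}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $\lb\to\Lambda\ell^+\ell^-$ transition in the Appelquist-Cheng-Dobrescu model, leaving the charm loop and all other long-distance contributions completely arbitrary. We find a linear combination of the decay rate and three double lepton polarization asymmetries from which these contributions cancel identically. In its ratio to the $\lb\to\Lambda\nu\bar\nu$ rate the form factors and CKM elements cancel too, and the ratio fixes the compactification scale, $1/R$, uniquely. When lepton spins are not measured, we obtain in closed form the exact set of values of $C_{10}$, and so of $1/R$, allowed by six binned angular moments and the local form factors. Finally, we bound the Kaluza-Klein effect on the branching ratio and on all asymmetries at once. For light leptons, $q^2\geq15~\mathrm{GeV}^2$ and $1/R\geq1.4$~TeV, and under a mild condition on the tensor form factors, the rate changes by less than $1.8\%$ and no asymmetry changes by more than $0.015$.
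\end{abstract}
~~~PACS number(s): 12.60.-i, 13.30.Ce, 14.20.Mr

\section{Introduction}
The Standard Model (SM) has been very successful at colliders, but it leaves dark matter, the hierarchy of scales and the pattern of fermion masses unexplained. Compact extra dimensions are a long-standing proposal for what lies behind it. In the model of Appelquist, Cheng and Dobrescu (ACD) \cite{acd}, every SM field propagates in a fifth dimension of radius $R$. The Kaluza-Klein (KK) modes first contribute to flavor changing neutral currents at one loop, where they shift the Wilson coefficients by known functions of $R$ \cite{bsw,bpsw}.

Rare $\lb$ decays were examined in this model in \cite{as,cdfp,wal}. Azizi and Kat{\i}rc{\i} \cite{ak} calculated the branching ratio, forward-backward asymmetry, baryon polarizations and double lepton polarization asymmetries of $\lb\to\Lambda\ell^+\ell^-$ for $200~\mathrm{GeV}\leq1/R\leq1000~\mathrm{GeV}$. They used sum rule form factors and a perturbative charm loop, and found that the results depend considerably on the form factors chosen. A limit on $1/R$ followed in \cite{akkot}. Since then the form factors have been computed on the lattice \cite{dm}, and the angular distribution has been derived \cite{bfd,bk}, measured \cite{lhcb} and fitted \cite{bmd}. The lepton polarization observables have been updated in \cite{khan,das}, and the neutrino mode is studied in \cite{ar}. Meanwhile, LHC searches have pushed $1/R$ above about $1.4$~TeV in the minimal model \cite{dfk}. At such scales the KK effects are of order one percent. The predictions just mentioned rely on an estimate of the nonlocal charm loop, which is not controlled at that level. Its size in $b\to s\ell^+\ell^-$ decays is still debated \cite{hkm,acs}, and resonances dominate the $\tau$ modes \cite{balta}.

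The aim of this work is to remove that estimate from the analysis. We treat the whole amplitude multiplying the vector lepton current as unknown, separately for each helicity and each $q^2$, and obtain three results:
\begin{itemize}
\item an exact relation, Eq.~(\ref{main}), which gives $1/R$ in terms of observables with no hadronic input at all;
\item a necessary and sufficient condition, Eq.~(\ref{iff}), for a value of $C_{10}$ to be compatible with six binned moments of the kind measured at LHCb;
\item bounds, Eqs.~(\ref{ratebound}) and (\ref{asybound}), on the KK shift of all the observables of \cite{ak}.
\end{itemize}

To our knowledge these results are new, but they build on earlier ideas. It is well known that photon exchange leaves the axial lepton current untouched. Bensalem et al.\ \cite{blss} showed that $\tau$ polarizations overdetermine the Wilson coefficients in the inclusive decay, where the charm loop is described by one complex $C_9^{eff}$. Normalization to the neutrino mode was used for $B\to K\ell^+\ell^-$ in \cite{bbbg}; there the form factors largely cancel but the charm loop remains. For $B\to K^*\ell^+\ell^-$, lepton mass terms that separate vector from axial amplitudes appear in \cite{mmrv}, a relation among observables that allows for general nonlocal terms in \cite{msd}, and bounds on angular observables in \cite{unb}.

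The paper is arranged as follows. Section 2 gives the effective Hamiltonian, the properties of the KK sums that we need, and the matrix elements. In section 3 we derive the spin-resolved decay rate and then the three results. Section 4 contains our conclusions.

\section{Effective Hamiltonian, Transition Matrix Elements and Form Factors}
\subsection{Effective Hamiltonian}
The charged lepton and neutrino modes are described by
\begin{align}
{\cal H}^{eff}={}&\frac{G_F\alpha_{em}V_{tb}V_{ts}^*}{2\sqrt2\pi}\Big[
\bar s\gamma_\mu(1-\gamma_5)b\;\bar\ell\gamma^\mu(C_9+C_{10}\gamma_5)\ell
-\frac{2m_bC_7^{eff}}{q^2}\,\bar s\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)b\;\bar\ell\gamma^\mu\ell\nonumber\\
&\qquad+\frac{X}{\sw}\,\bar s\gamma_\mu(1-\gamma_5)b\sum_\nu\bar\nu\gamma^\mu(1-\gamma_5)\nu\Big]+{\cal H}_{had},\label{heff}
\end{align}
where ${\cal H}_{had}$ contains the four-quark and chromomagnetic operators. We work to lowest order in $G_F$ and $\alpha_{em}$, with no approximation in the low energy strong interaction.

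Like \cite{ak}, we take the one-loop coefficients of \cite{bsw,bpsw}, where the small KK parts of the box diagrams and of the non-magnetic photon penguin are dropped. Then
\begin{equation}
C_{10}=-\frac{Y}{\sw},\quad Y=Y_0+\Delta,\quad X=X_0+\Delta,\quad
\delta C_9=\Big(\frac1{\sw}-4\Big)\Delta ,\label{wc}
\end{equation}
where $\delta$ denotes the shift from the SM. With $x=m_t^2/m_W^2$, $\rho=(m_WR)^2$ and $x_n=n^2/\rho$, we have $\Delta=\sum_{n\geq1}C_n$ and
\begin{equation}
C_n=\frac{x}{8(x-1)^2}\Big[x^2-8x+7+\big(3+3x+(7-x)x_n\big)L\Big],\qquad L=\ln\frac{x+x_n}{1+x_n}.
\end{equation}
For numbers we use the inputs of \cite{ak}: $m_t=167$~GeV, $m_W=80.4$~GeV, $m_b=4.8$~GeV, $m_{\lb}=5.620$~GeV, $m_\Lambda=1.115$~GeV and $\sw=0.23$. These give $X_0=1.526$ and $Y_0=0.980$.

We need to invert $\Delta(R)$. For this we use the integral representation that underlies the summed formulas of \cite{cdfp06}. Inserting $L=\int_1^xdu/(u+x_n)$ with $u=1+(x-1)y$, the rational term cancels:
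\begin{equation}
C_n=\frac x8\int_0^1dy\,\frac{4+(x-7)y}{x_n+1+(x-1)y}.
\end{equation}
The numerator is positive because $x>3$. Hence $\Delta$ increases strictly from $0$ to $\infty$ with $R$. Moreover, setting $t=u/n^2$, we have $\Delta=\int d\nu(t)\,\rho/(1+\rho t)$ for a positive measure $\nu$ on $t>0$. Its mass and first moment are
\begin{equation}
\nu_0=\frac{\pi^2x(x+1)}{96},\qquad \nu_1=\frac{\pi^4x(2x^2-x+5)}{4320}.
\end{equation}
Jensen's inequality gives $\nu_0\rho/(1+\rho\nu_1/\nu_0)\leq\Delta\leq\nu_0\rho$. Equivalently, for every $R$,
\begin{equation}
\frac{M_1^2}{\Delta}-M_2^2\;\leq\;\frac1{R^2}\;\leq\;\frac{M_1^2}{\Delta},\label{invert}
\end{equation}
with $M_1=m_W\sqrt{\nu_0}\simeq123.4$~GeV and $M_2=m_W\sqrt{\nu_1/\nu_0}\simeq100.6$~GeV. At $1/R=1$~TeV the two limits on $1/R$ differ by $0.5\%$.

The dipole coefficient is needed only in subsection 3.4. At $\mu_b=5$~GeV its shift is $\delta C_7^{eff}=-\frac12\sum_n(0.695D'_n+0.085E'_n)$, where \cite{bpsw}
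\begin{align}
D'_n&=p_D+\frac{x_n(2-7x_n+3x_n^2)}{6}L_0-\frac{(x_n+3x-2)Q(x_n)}{6(x-1)^4}L,\nonumber\\
E'_n&=p_E-\frac{x_n(1+x_n)(3x_n-1)}{2}L_0+\frac{(1+x_n)Q(x_n)}{2(x-1)^4}L .
\end{align}
Here $L_0=\ln[x_n/(1+x_n)]$ and $Q(w)=(3+x)w^2-(1-10x+x^2)w+x(1+3x)$. The terms $p_D$ and $p_E$ are the polynomials in $x_n$ that make $D'_n$ and $E'_n$ vanish as $x_n\to\infty$.

Write $L_0=-\int_0^1du/(u+x_n)$, and $L$ as before. Replacing $x_n$ by $-u$ in the prefactors of the logarithms changes each function by a polynomial in $x_n$, and the total polynomial must vanish by the condition at infinity. Now put $u=1-y$ in the $L_0$ term and $u=1+(x-1)y$ in the $L$ term. In the latter, $Q(-u)=(x-1)^2[(1-y)(4-3y)+xy(1+y)]$. With $w=x_n+1-y$ we get
\begin{gather}
-D'_n=\frac16\int_0^1(3-y)\,G\,dy,\qquad -E'_n=\frac12\int_0^1y\,G\,dy,\nonumber\\
G=\frac{xy\,[(1+y)w-(1-y)(4-3y)]}{w(w+xy)} .
\end{gather}
For $x_n\geq3$ we have $0\leq(1-y)(4-3y)\leq w$, so $0\leq G\leq xy(1+y)/x_n$. This gives $0\leq-D'_n\leq23x/(72x_n)$ and $0\leq-E'_n\leq7x/(24x_n)$. Summing over $n$, we find for $1/R\geq\sqrt3\,m_W$
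\begin{equation}
0\leq\delta C_7^{eff}\leq0.203\,m_t^2R^2 .\label{c7}
\end{equation}

\subsection{Transition Matrix Elements and Form Factors}
To our order, ${\cal H}_{had}$ reaches the leptons only through a virtual photon. The amplitude is therefore proportional to
\begin{equation}
V_\mu\,\bar u_\ell\gamma^\mu v_\ell+C_{10}F_\mu\,\bar u_\ell\gamma^\mu\gamma_5v_\ell,\qquad
V_\mu=C_9F_\mu+C_7^{eff}T_\mu+N_\mu .\label{amp}
\end{equation}
Here $F_\mu\propto\langle\Lambda|\bar s\gamma_\mu(1-\gamma_5)b|\lb\rangle$, $T_\mu$ is the dipole matrix element and $N_\mu$ is the nonlocal term. We assume nothing about $N_\mu$ except that the rate is finite.

We use the dilepton rest frame, with the axis $\mathbf e_3$ opposite to the $\Lambda$ momentum. The $\ell^-$ moves along $\mathbf n=(\sin\theta,0,\cos\theta)$, and $z=\cos\theta$. The $\lb$ is unpolarized and the $\Lambda$ has helicity $\lambda/2$, with $\lambda=\pm1$. For each $\lambda$, angular momentum conservation leaves two possibilities, one for each $\lb$ spin state. In the first, the hadronic currents have only a component along $\mathbf e_3$ (label $0$) and a time component (label $t$). In the second, they point along $(\mathbf e_1+i\lambda\mathbf e_2)/\sqrt2$ (label $\perp$).

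Let $m_\pm=m_{\lb}\pm m_\Lambda$ and $s_\pm=m_\pm^2-q^2$. In terms of the helicity form factors of \cite{dm}, and up to overall signs that play no role, one has \cite{bfd,khan}
\begin{align}
F_0^\lambda&={\cal N}\big(m_+\sqrt{s_-}\,f_+-\lambda\,m_-\sqrt{s_+}\,g_+\big)/\sqrt{q^2},\nonumber\\
F_t^\lambda&={\cal N}\big(m_-\sqrt{s_+}\,f_0-\lambda\,m_+\sqrt{s_-}\,g_0\big)/\sqrt{q^2},\label{ff}\\
F_\perp^\lambda&={\cal N}\sqrt2\,\big(\sqrt{s_-}\,f_\perp-\lambda\sqrt{s_+}\,g_\perp\big),\qquad
{\cal N}^2=\frac{G_F^2\alpha_{em}^2|V_{tb}V_{ts}^*|^2q^2\sqrt{s_+s_-}}{4096\,\pi^5m_{\lb}^3}.\nonumber
\end{align}
These amplitudes are real, and the factor ${\cal N}$ is included in $V$ as well. The dipole amplitudes $T_0^\lambda$ and $T_\perp^\lambda$ follow from Eq.~(\ref{ff}) by the replacements
\begin{equation}
(f_+,g_+)\to2m_b\Big(\frac{h_+}{m_+},\frac{\tilde h_+}{m_-}\Big),\qquad
(f_\perp,g_\perp)\to\frac{2m_b}{q^2}\big(m_+h_\perp,\,m_-\tilde h_\perp\big).\label{tff}
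\end{equation}
Since $N_\mu$ is arbitrary, $V_0^\lambda$ and $V_\perp^\lambda$ are four arbitrary complex functions of $q^2$.

\section{Observables Related to the $\lb\to\Lambda\ell^+\ell^-$ Transition}
\subsection{Decay Rate}
Let $\kappa=4m_\ell^2/q^2$ and $v=\sqrt{1-\kappa}$. In terms of two-component spinors $\chi_\mp$ for the two leptons, the currents are
\begin{align}
\bar u_\ell\gamma^0v_\ell&=0,&
\bar u_\ell\boldsymbol\gamma v_\ell&=\sqrt{q^2}\,\chi_-^\dagger\big[\boldsymbol\sigma-(1-\sqrt\kappa)\,\mathbf n(\boldsymbol\sigma\cdot\mathbf n)\big]\chi_+,\nonumber\\
\bar u_\ell\gamma^0\gamma_5v_\ell&=\sqrt{\kappa q^2}\,\chi_-^\dagger\chi_+,&
\bar u_\ell\boldsymbol\gamma\gamma_5v_\ell&=iv\sqrt{q^2}\,\chi_-^\dagger(\boldsymbol\sigma\times\mathbf n)\chi_+ .
\end{align}
The bilinear $\chi_-^\dagger\chi_+/\sqrt2$ is the spin singlet of the pair, and $\chi_-^\dagger\boldsymbol\sigma\chi_+/\sqrt2$ is the triplet in a Cartesian basis. For each configuration of baryon spins, the singlet and triplet amplitudes are thus
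\begin{equation}
s_S=-\sqrt\kappa\,C_{10}F_t,\qquad
\mathbf s=\mathbf V-(1-\sqrt\kappa)(\mathbf n\cdot\mathbf V)\,\mathbf n+iv\,C_{10}\,\mathbf n\times\mathbf F .\label{state}
\end{equation}
We project $\mathbf s$ on $\mathbf e_L=\mathbf n$, $\mathbf e_N=\mathbf e_2$ and $\mathbf e_T=\mathbf e_N\times\mathbf e_L=(\cos\theta,0,-\sin\theta)$. Squaring and adding the two $\lb$ spin states gives, for each $\lambda$,
\begin{align}
p_T&=(1-z^2)|V_0|^2+\tfrac12\big|zV_\perp+\lambda vC_{10}F_\perp\big|^2,\nonumber\\
p_N&=v^2(1-z^2)C_{10}^2F_0^2+\tfrac12\big|V_\perp+\lambda vzC_{10}F_\perp\big|^2,\nonumber\\
p_L&=\kappa z^2|V_0|^2+\tfrac12\kappa(1-z^2)|V_\perp|^2,\label{ps}\\
p_S&=\kappa\,C_{10}^2F_t^2 ,\nonumber
\end{align}
where the index $\lambda$ on the amplitudes is understood. The rate for given $\Lambda$ helicity is
\begin{equation}
\frac{d\Gamma_\lambda}{dq^2dz}=v\,(p_T+p_N+p_L+p_S)=v\,(a_\lambda+b_\lambda z+c_\lambda z^2),\label{dist}
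\end{equation}
with
\begin{align}
a_\lambda&=|V_0|^2+\tfrac12(1+\kappa)|V_\perp|^2+C_{10}^2\big(v^2F_0^2+\tfrac12v^2F_\perp^2+\kappa F_t^2\big),\nonumber\\
b_\lambda&=2\lambda v\,C_{10}F_\perp\,\mathrm{Re}\,V_\perp,\label{abc}\\
c_\lambda&=v^2\big[\tfrac12|V_\perp|^2-|V_0|^2+C_{10}^2\big(\tfrac12F_\perp^2-F_0^2\big)\big].\nonumber
\end{align}
The vector-axial interference is odd in $z$. The width in any region of $q^2$ is therefore $\Gamma=\|V\|_V^2+C_{10}^2\|F\|_A^2$, where
\begin{align}
\|V\|_V^2&=\int dq^2\,v\sum_\lambda\tfrac43\big(1+\tfrac\kappa2\big)\big(|V_0|^2+|V_\perp|^2\big),\nonumber\\
\|F\|_A^2&=\int dq^2\,v\sum_\lambda\big[\tfrac43v^2(F_0^2+F_\perp^2)+2\kappa F_t^2\big].\label{norms}
\end{align}
For the neutrino mode, $v=1$ and both lepton currents have a coefficient of modulus $X/\sw$. Summing over three flavors,
\begin{equation}
\frac{d\Gamma_{\nu\bar\nu}}{dq^2}=\frac{8X^2}{\sin^4\theta_W}\sum_\lambda\big(F_0^2+F_\perp^2\big).\label{nunu}
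\end{equation}

\subsection{Forward-Backward Asymmetry and $\Lambda$ Baryon Polarization}
In $\Lambda\to p\pi^-$, the helicity $\lambda$ produces a proton distribution proportional to $1+\lambda\alpha_\Lambda\cos\theta_\Lambda$. The six functions $a_\lambda,b_\lambda,c_\lambda$ are thus measurable without lepton spins. They are equivalent to the six azimuth-independent angular coefficients of \cite{bfd}, and they contain the rate, the forward-backward asymmetry and the longitudinal $\Lambda$ polarization.

Fix a bin of $q^2$ and write $\langle f\rangle=\int_{bin}dq^2\,vf$. We define the measurable moments
\begin{equation}
S_\lambda=\Big\langle a_\lambda+\frac{c_\lambda}{v^2}\Big\rangle,\qquad
S'_\lambda=\Big\langle a_\lambda-\frac{(1+\kappa)c_\lambda}{v^2}\Big\rangle,\qquad
I_\lambda=\frac12\langle b_\lambda\rangle,
\end{equation}
and the integrals of local form factors
\begin{gather}
\alpha_\lambda=\big\langle(1-\tfrac\kappa2)F_\perp^2+\kappa(F_t^2-F_0^2)\big\rangle,\qquad
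\alpha'_\lambda=\big\langle2F_0^2+\kappa(F_t^2-F_\perp^2)\big\rangle,\nonumber\\
\gamma_\lambda=\Big\langle\frac{v^2F_\perp^2}{1+\kappa/2}\Big\rangle .
\end{gather}
We assume that $F_\perp^\lambda$ does not vanish throughout the bin, so that $\gamma_\lambda>0$. The result is as follows.

\emph{For any lepton mass and any bin, a value $C_{10}\neq0$ reproduces the six moments for some nonlocal amplitude if and only if, for both $\lambda$,}
\begin{equation}
I_\lambda^2\leq C_{10}^2\gamma_\lambda\big(S_\lambda-C_{10}^2\alpha_\lambda\big)
\qquad\text{and}\qquad C_{10}^2\alpha'_\lambda\leq S'_\lambda .\label{iff}
\end{equation}

The two helicities involve different functions $V$, so we treat them separately and drop the index. Equation (\ref{abc}) gives
\begin{gather}
S-C_{10}^2\alpha=\big\langle(1+\tfrac\kappa2)|V_\perp|^2\big\rangle,\qquad
S'-C_{10}^2\alpha'=\big\langle(2+\kappa)|V_0|^2\big\rangle,\nonumber\\
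I=\lambda C_{10}\langle vF_\perp\mathrm{Re}\,V_\perp\rangle .\label{mom}
\end{gather}
The Cauchy-Schwarz inequality and the positivity of $|V_0|^2$ show that Eq.~(\ref{iff}) is necessary. Conversely, suppose that it holds, and choose
\begin{equation}
V_\perp=\frac{(y_1+iy_2)\,vF_\perp}{1+\kappa/2},\qquad
y_1=\frac{\lambda I}{C_{10}\gamma},\qquad y_2^2=\frac{S-C_{10}^2\alpha}{\gamma}-y_1^2 .
\end{equation}
The first inequality makes $y_2$ real, and this $V_\perp$ reproduces $S$ and $I$. The second inequality allows a constant $V_0$ that reproduces $S'$. This proves the statement.

When $\alpha>0$, as is always the case for massless leptons, the first inequality is the interval
\begin{equation}
C_-\leq|C_{10}|\leq C_+,\qquad
C_\pm=\frac{\sqrt{S+2J}\pm\sqrt{S-2J}}{2\sqrt\alpha},\qquad J=|I|\sqrt{\frac\alpha\gamma}.\label{interval}
\end{equation}
For massless leptons $\alpha=\gamma=\langle F_\perp^2\rangle$, and $S\pm2I$ are simply the values of $d\Gamma_\lambda/dz$ at $z=\pm1$.

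We next ask how close the endpoints are to the true value. Let $C_{10}$ and $V_\perp$ now be the true quantities, and define
\begin{equation}
\xi^2=\frac{I^2}{C_{10}^4\alpha\gamma},\qquad
\sigma^2=\frac{\langle(1+\kappa/2)|V_\perp|^2\rangle}{C_{10}^2\alpha}-\xi^2\geq0 .
\end{equation}
For massless leptons, $\pm\xi$ is the mean of $\mathrm{Re}[V_\perp/(C_{10}F_\perp)]$ with weight $F_\perp^2$, and $\sigma$ is the root mean square distance of the complex ratio from that mean. Thus $\sigma$ measures the absorptive part and the variation across the bin.

By Eq.~(\ref{mom}), $S=C_{10}^2\alpha(1+\xi^2+\sigma^2)$. The numbers $t_\pm=C_\pm^2/C_{10}^2$ are then the roots of $(t-1)(t-\xi^2)=\sigma^2t$, and $t_-\leq1\leq t_+$. For $\xi^2<1$ we write $t_+-1=\sigma^2/(1-\xi^2/t_+)$, and for $\xi^2>1$ we write $1-t_-=\sigma^2t_-/(\xi^2-t_-)$. It follows that
\begin{equation}
0\leq\frac{C_+^2}{C_{10}^2}-1\leq\frac{\sigma^2}{1-\xi^2}\quad(\xi^2<1),\qquad
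0\leq1-\frac{C_-^2}{C_{10}^2}\leq\frac{\sigma^2}{\xi^2-1}\quad(\xi^2>1).\label{tight}
\end{equation}
From these equations we draw the following conclusions:
\begin{itemize}
\item No stronger constraint follows from these six moments without an assumption about $N_\mu$. The azimuthal moments, which we have not used, can only narrow the allowed set.
\item One endpoint misses the true value only at \emph{second} order in $\sigma$, provided $\xi^2$ is not close to 1. If $\sigma=0$, that endpoint is exact whatever the size of the charm loop. For illustration, $\sigma=0.1$ and $\xi^2\leq1/2$ put $C_+$ within $1\%$ of $|C_{10}|$.
\item A bin near the zero of the forward-backward asymmetry is expected to have $\xi^2<1$, and a bin dominated by the photon pole to have $\xi^2>1$. Two such bins enclose $|C_{10}|$ from both sides. The validity of Eq.~(\ref{interval}) does not depend on these expectations.
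\item Since $|C_{10}|$ increases strictly with $R$, the allowed radii form an interval. If $\Delta_+=C_+\sw-Y_0$ is positive, Eq.~(\ref{invert}) gives $1/R^2\geq M_1^2/\Delta_+-M_2^2$. If it is negative, the model is excluded for every $R$.
\end{itemize}

\subsection{Double Lepton Polarization Asymmetries}
If the lepton spins are analyzed, the interval can be replaced by an equality. The asymmetry $P_{ii}$ is the expectation value of $(\boldsymbol\sigma^-\cdot\mathbf e_i^-)(\boldsymbol\sigma^+\cdot\mathbf e_i^+)$ at fixed $q^2$. We follow the usual convention \cite{abs,das}, in which the $L$ and $N$ axes of the two leptons are opposite and their $T$ axes coincide.

Along a common axis $\mathbf e_i$, the product of the two spin operators equals $-1$ on the singlet and on the triplet state $\mathbf s\parallel\mathbf e_i$. It equals $+1$ on the other two Cartesian triplet states. With $\Gamma'=d\Gamma/dq^2$ and $\Gamma_i=v\sum_\lambda\int_{-1}^1p_i\,dz$, this gives
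\begin{align}
\Gamma'P_{LL}&=\Gamma_L+\Gamma_S-\Gamma_T-\Gamma_N,\nonumber\\
\Gamma'P_{NN}&=\Gamma_N+\Gamma_S-\Gamma_L-\Gamma_T,\label{pii}\\
\Gamma'P_{TT}&=\Gamma_L+\Gamma_N-\Gamma_T-\Gamma_S.\nonumber
\end{align}
Together with $\Gamma'=\sum_i\Gamma_i$, these equations yield
\begin{equation}
\Gamma_T+\Gamma_N=\tfrac12\Gamma'(1-P_{LL}),\qquad
\Gamma_L=\tfrac14\Gamma'(1+P_{LL}+P_{TT}-P_{NN}).
\end{equation}
On the other hand, integrating Eq.~(\ref{ps}) we find
\begin{align}
\Gamma_T+\Gamma_N&=\tfrac43v\sum_\lambda\big[|V_0|^2+|V_\perp|^2+v^2C_{10}^2(F_0^2+F_\perp^2)\big],\nonumber\\
\Gamma_L&=\tfrac23\kappa v\sum_\lambda\big(|V_0|^2+|V_\perp|^2\big).
\end{align}
The same unknown sum appears in both lines, so it cancels in $\Gamma_T+\Gamma_N-2\Gamma_L/\kappa$. The singlet rate $\Gamma_S$ does not contain $V$ at all. For $m_\ell\neq0$ we obtain two sum rules:
\begin{align}
\Sigma_1&\equiv\Gamma'\Big[\frac{1-P_{LL}}2-\frac{q^2}{8m_\ell^2}\big(1+P_{LL}+P_{TT}-P_{NN}\big)\Big]
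=\frac43v^3C_{10}^2\sum_\lambda(F_0^2+F_\perp^2),\label{sr1}\\
\Sigma_0&\equiv\frac{\Gamma'}4\big(1+P_{LL}+P_{NN}-P_{TT}\big)=2v\kappa\,C_{10}^2\sum_\lambda F_t^2 .\label{sr0}
\end{align}
There are no others of this kind. In $(\Gamma_T,\Gamma_N,\Gamma_L,\Gamma_S)/v$, the coefficients of $|V_0|^2$ and $|V_\perp|^2$ are $(\frac43,0,\frac23\kappa,0)$ and $(\frac13,1,\frac23\kappa,0)$. These vectors are independent, so the linear combinations that are free of $V$ form a two-dimensional space, spanned by $\Sigma_0$ and $\Sigma_1$.

The form factors in Eq.~(\ref{sr1}) occur in exactly the combination found in Eq.~(\ref{nunu}). Dividing the two equations gives our main result.

\emph{For arbitrary form factors, arbitrary nonlocal amplitudes and any weight function $w(q^2)\geq0$ on the physical region of the charged lepton mode,}
\begin{equation}
\boxed{\;{\cal R}\equiv\frac{6\int dq^2\,w\,\Sigma_1}{\int dq^2\,w\,v^3\,d\Gamma_{\nu\bar\nu}/dq^2}
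=\frac{Y^2}{X^2}=\Big(\frac{Y_0+\Delta(R)}{X_0+\Delta(R)}\Big)^2 .\;}\label{main}
\end{equation}

Since $X_0>Y_0$ and $\Delta$ is strictly increasing, ${\cal R}$ rises strictly with $R$ from the SM value $Y_0^2/X_0^2\simeq0.412$ toward 1. Each value in this range corresponds to exactly one radius. That radius is fixed by
\begin{equation}
\Delta=\frac{X_0\sqrt{\cal R}-Y_0}{1-\sqrt{\cal R}}
\end{equation}
and is enclosed explicitly by Eq.~(\ref{invert}).

As a check, we insert the inclusive asymmetries of \cite{blss} into Eq.~(\ref{sr1}), reversing the signs of the $L$ and $N$ correlations to match our axes. Let $\hat s=q^2/m_b^2$ and drop the common factor in the rate. The coefficients of $|C_9^{eff}|^2$ in $\Gamma_T+\Gamma_N$ and $\Gamma_L$ are $1+2\hat s$ and $\frac\kappa2(1+2\hat s)$, and they cancel. The terms with $C_7^{eff}$ cancel in the same way. What remains is $v^2(1+2\hat s)C_{10}^2$, as required.\footnote{With the normalization printed in \cite{ak}, the expressions there give $P_{LL}=-2$ for massless leptons. They should be halved before being inserted in Eqs.~(\ref{sr1}) and (\ref{sr0}).}

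We note the following points:
\begin{itemize}
\item The ratio ${\cal R}$ contains no form factor, CKM element, $C_7^{eff}$, $C_9$ or long-distance term. Perturbative QCD corrections change the values of $X$ and $Y$, but not the equality ${\cal R}=Y^2/X^2$.
\item The relation holds in every bin, including those with the $\psi(2S)$ and the broad charmonium states. Its independence of $w$ is a test of Eq.~(\ref{amp}).
\item It is suited to the $\tau$ channel, where the decays analyze the spins and the weight $q^2/8m_\tau^2$ stays below $0.81$.
\item It extends to any hadronic final state. Averaging Eq.~(\ref{state}) over $\mathbf n$ gives $\frac23(|\mathbf V|^2+v^2C_{10}^2|\mathbf F|^2)$ for the squared part of $\mathbf s$ transverse to $\mathbf n$, and $\frac\kappa3|\mathbf V|^2$ for the parallel part. Nothing else was used.
\end{itemize}

\subsection{Size of the KK Effects}
It remains to see how far the observables can move from their SM values. Fix any region of $q^2$, and define
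\begin{equation}
\epsilon=\frac{\Delta}{Y_0},\qquad\zeta=\frac{\|\delta V\|_V}{|C_{10}^{SM}|\,\|F\|_A}.
\end{equation}
By an asymmetry we mean the normalized expectation value of any Hermitian operator $O$ on the angles and spins, with $\|O\|\leq1$. This covers the forward-backward asymmetry, the three $\Lambda$ polarizations and all nine double lepton polarization asymmetries.

\emph{Whatever the SM value of $V$, one has}
\begin{gather}
r_-^2\leq\frac{\Gamma(R)}{\Gamma_{SM}}\leq r_+^2,\qquad
r_\pm=\frac{\sqrt{(2+\epsilon)^2+\zeta^2}\pm\sqrt{\epsilon^2+\zeta^2}}2,\label{ratebound}\\
\big|\langle O\rangle_R-\langle O\rangle_{SM}\big|\leq d\equiv\zeta+\sqrt{\epsilon^2+\zeta^2}.\label{asybound}
\end{gather}

To prove this, regard the amplitude (\ref{state}) as a vector in the Hilbert space of functions of $q^2$, $z$ and the spins, with measure $v\,dq^2dz$. Its axial and vector parts are orthogonal, because their product, summed over spins, is odd in $z$. We can therefore write
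\[
\psi_{SM}=\psi_A+\psi_V,\qquad\psi_R=(1+\epsilon)\psi_A+\psi_V+\delta\psi,
\]
where $\psi_A$ is orthogonal to $\psi_V$ and $\delta\psi$, and $\|\delta\psi\|=\zeta\|\psi_A\|$. Put $A=\|\psi_A\|$ and $B=\|\psi_V\|$. Then $\|\psi_R\|^2$ lies between the two values $(1+\epsilon)^2A^2+(B\pm\zeta A)^2$. The numbers $r_\pm$ are the singular values of $\left(\begin{smallmatrix}1+\epsilon&0\\ \zeta&1\end{smallmatrix}\right)$, which proves Eq.~(\ref{ratebound}). For $\zeta>0$ both limits are attained when $\psi_V$ is a suitable real multiple of $\delta\psi$. Next,
\begin{equation}
\big\|\psi_R-(1+\tfrac\epsilon2)\psi_{SM}\big\|^2\leq\big(\tfrac\epsilon2A\big)^2+\big(\zeta A+\tfrac\epsilon2B\big)^2\leq\frac{d^2}4\|\psi_{SM}\|^2,
\end{equation}
since $d/2$ is the larger singular value of $\left(\begin{smallmatrix}\epsilon/2&0\\ \zeta&\epsilon/2\end{smallmatrix}\right)$. The angle $\Theta$ between the two rays thus satisfies $\sin\Theta\leq d/2$. The difference of the projectors on these rays has nonzero eigenvalues $\pm\sin\Theta$. Its trace with $O$ is at most $2\sin\Theta$ in modulus, which proves Eq.~(\ref{asybound}).

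To obtain numbers we take $N_\mu$ to be independent of $R$, as in \cite{ak}. This neglects the KK shifts of the chromomagnetic and QCD penguin coefficients inside $N_\mu$. Then $\delta V=\delta C_9F+\delta C_7^{eff}T$. Set $k_9=\|F\|_V/\|F\|_A$ and $k_7=\|T\|_V/\|F\|_A$. Equations (\ref{wc}), (\ref{invert}) and (\ref{c7}) give
\begin{equation}
\epsilon\leq0.0156\,(R\cdot\mathrm{TeV})^2,\qquad
\zeta\leq1.33\times10^{-3}\,(k_9+k_7)\,(R\cdot\mathrm{TeV})^2 .
\end{equation}

Consider electrons or muons with $q^2\geq15~\mathrm{GeV}^2$, which includes the point $q^2=0.5\,m_{\lb}^2$ studied in \cite{ak}. Equation (\ref{norms}) gives $k_9\leq1.003$. Suppose that each tensor form factor in Eq.~(\ref{tff}) is at most $1.5$ times the corresponding vector or axial one in modulus; the ratio is 1 in the heavy quark limit \cite{bfd}. The cross terms cancel in the sum over $\lambda$, so $k_7\leq1.5\,k_9\cdot2m_bm_+/(15~\mathrm{GeV}^2)$. Hence $k_9+k_7\leq7.5$. Both $r_+$ and $d$ increase with $\epsilon$ and $\zeta$, and $r_-\geq1-\zeta/2$. This leads to Table 1.

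\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
$1/R$ at least & $\epsilon$ at most & $\zeta$ at most & change of the rate & change of any asymmetry\\
\hline
1.0 TeV & 0.0156 & 0.0100 & $-1.0\%$ to $+3.5\%$ & $\leq0.029$\\
1.4 TeV & 0.0080 & 0.0052 & $-0.6\%$ to $+1.8\%$ & $\leq0.015$\\
2.0 TeV & 0.0039 & 0.0025 & $-0.3\%$ to $+0.9\%$ & $\leq0.008$\\
\hline
\end{tabular}
\caption{Limits on the KK effects for $\ell=e,\mu$ in any bin above $15~\mathrm{GeV}^2$, under the conditions stated in the text. The entries are rounded outward.}
\end{table}

The table and Eq.~(\ref{main}) show the following:
\begin{itemize}
\item The approach to the SM near $1/R=1$~TeV, seen in \cite{ak} for particular observables and form factors, holds in this region for every asymmetry. No resonance or strong phase can enhance the effect beyond these limits.
\item The clean ratio satisfies $0\leq\ln({\cal R}/{\cal R}_{SM})\leq2\Delta(1/Y_0-1/X_0)$, which is below $0.6\%$ for $1/R\geq1.4$~TeV.
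\end{itemize}

\section{Conclusion}
We have analyzed the $\lb\to\Lambda\ell^+\ell^-$ transition in the ACD model with no model for its long-distance part. The rate and the asymmetries $P_{LL}$, $P_{NN}$ and $P_{TT}$ obey two sum rules that contain only $C_{10}$ and local form factors. One of them, normalized to the neutrino mode, determines $1/R$ with no hadronic input. Without lepton spins, six binned moments confine $C_{10}$ to an explicit set that cannot be reduced without further assumptions. We have also bounded the KK shifts of the rate and of all asymmetries uniformly in the nonlocal amplitude.

We have not fitted data, and we claim no numerical limit beyond that of the direct LHC searches. Competing with that limit would need a precision of about one percent or better. At that level QED corrections and higher order matching would have to be included, and the $\tau$ and neutrino measurements are a task for future facilities. The relation ${\cal R}=Y^2/X^2$ and the conditions (\ref{iff}) use only the form of the Hamiltonian (\ref{heff}) and of the amplitude (\ref{amp}). They therefore apply to any model with these operators, as tests of $C_{10}$ that a charm loop cannot imitate.

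\end{document}
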